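\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\qm}{\mathord{?}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Continued fractions for Hecke groups and kneading sequences of Chebyshev maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every Hecke group $G_q$ we identify the bifurcation set of the $\alpha$-Rosen continued fractions with the set of kneading invariants of the scaled Chebyshev polynomials of degree $q-1$. The case $q=3$ is a theorem of Bonanno, Carminati, Isola and Tiozzo. We then compute the variation of the metric entropy from the kneading data. This gives the optimal modulus of continuity of the entropy and an exact criterion for its differentiability, both of which are new also for $q=3$.
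\end{abstract}

\section{Introduction}

Bonanno, Carminati, Isola and Tiozzo \cite{BCIT} found a homeomorphism between the bifurcation set of Nakada's $\alpha$-continued fractions and the set of kneading invariants of unimodal maps. Our aim is to extend it from the modular group to all Hecke groups, and to determine exactly which bifurcations are singularities of the entropy.

Fix an integer $q\ge3$ and put $\lambda:=2\cos(\pi/q)$ and $m:=q-1$. For $\alpha\in(0,1]$ the \emph{$\alpha$-Rosen map} of $[\alpha-\lambda,\alpha]$ is given by $T_\alpha(0):=0$ and
$$T_\alpha(x):=\langle 1/|x|\rangle ,$$
where $\langle z\rangle$ is the representative of $z$ modulo $\lambda$ in $[\alpha-\lambda,\alpha)$. These maps were introduced in \cite{DKS}, with parameter $\alpha/\lambda$; for $q=3$ they are the maps of \cite{Na1}. We say that $\alpha$ has \emph{matching} if
\begin{equation}\label{matching}
T_\alpha^{N}(\alpha)=T_\alpha^{N'}(\alpha-\lambda)
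\end{equation}
for some $N,N'$, and either the common value is $0$ or the two derivatives, computed from $T_\alpha'(x)=-\operatorname{sgn}(x)/x^2$, agree. The \emph{bifurcation set} $\EE=\EE_q$ consists of $0$ and the parameters without matching.

The other family consists of the polynomials $f_s:=sP$ on $[-1,1]$, where $0<s\le1$ and $P(-\cos\pi t)=-\cos(m\pi t)$. Each $f_s$ has a kneading invariant $\tau(s)\in[\frac12,1]$ (Section \ref{knead}), and $\Lambda_q$ denotes the set of these invariants. For $q=3$ we have the quadratic maps $s(1-2y^2)$.

Every $x\ge0$ has an expansion with digits $e_j\in\{0,\dots,m-1\}$, generated by a map of Farey type (Section \ref{prelim}). For $q=3$ the digits of $[0;a_1,a_2,\dots]$ are $0^{a_1}1^{a_2}\cdots$.

\begin{theorem}\label{mth}
For every $q\ge 3$, the map $\varphi(x):=1-\sum_{j\ge1}e_jm^{-j}$ is a decreasing homeomorphism from $[0,1]$ to $[\frac12,1]$, and
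$$\varphi(\EE_q)=\Lambda_q .$$
The set $\EE_q$ is closed and has measure zero, and \eqref{matching} holds with fixed $N,N'$ on each component of its complement.
\end{theorem}

For $q=3$ the two sets are the sets $\EE$ and $\Lambda\setminus\{0\}$ of \cite[Theorem 1.1]{BCIT}. The components of $[0,1]\setminus\EE$ are the \emph{matching intervals}, and $N-N'$ is their \emph{index}. We shall see that $T_\alpha$ has a unique absolutely continuous invariant probability measure. Let $h(\alpha)$ be its entropy.

\begin{theorem}\label{reg} Let $q\ge3$.
\begin{enumerate}
\item[(a)] On each matching interval $h$ is real-analytic, and $-h'$ has the sign of the index.
\item[(b)] On each interval $[a,1]$, $a>0$, the function $h$ is absolutely continuous and
$$|h(\alpha)-h(\beta)|\le C_a|\alpha-\beta|\log\frac{2}{|\alpha-\beta|}.$$
This modulus of continuity is optimal.
\item[(c)] The maximum of $h$ is attained exactly on $[\lambda-\gamma,\gamma]$. Here $\gamma=1$ if $q$ is even, and $\gamma$ is the positive root of $\gamma^2+(2-\lambda)\gamma=1$ if $q$ is odd.
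\end{enumerate}
\end{theorem}

The \emph{plateaux} of $h$, that is, its maximal open intervals of constancy, are described in Section \ref{plat}. One might expect $h$ to be non-differentiable at all other points of $\EE$, as happens for the $SL(2,\mathbb Z)$ family of \cite{CIT}. There are exceptions, however. They are the \emph{flat} parameters, which are given by an explicit condition on the kneading sequence (Definition \ref{flat}).

\begin{theorem}\label{diff}
Let $q\ge3$ and let $\alpha\in\EE\cap(0,1)$ lie in no plateau. Then $h$ is differentiable at $\alpha$ if and only if $\alpha$ is flat, and in that case $h'(\alpha)=0$. The set of flat parameters has Hausdorff dimension zero. For $q=3$ there is a flat parameter which lies in no plateau.
\end{theorem}

Let us compare these statements with earlier work. For $q=3$, matching intervals were classified in \cite{CT1,KSSt}, monotonicity on them goes back to \cite{NN}, plateaux were classified in \cite{CT2}, and part (c) of Theorem \ref{reg} is due to \cite{KSSt,Na3}. The best modulus of continuity known to us was H\"older with any exponent below $\frac12$ \cite{Ti}. Part (a) confirms the smoothness conjectured in \cite{BCIT}; it is close to \cite[Theorem 6]{KSSt}, which gives the variation of $1/h$ inside one matching interval. Our Proposition \ref{var} gives it between any two parameters.

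For $q\ge4$, the range $\alpha\ge\lambda/2$ was treated in \cite{DKS}, and \cite{KSSm} proved that $h$ is constant on a subinterval of $[\lambda-\gamma,\gamma]$. Matching for orientation-preserving maps attached to other triangle groups is studied in \cite{CKS}. The function $\varphi$ comes from Panti's generalized Minkowski function \cite{Pa}. Obtaining Nakada's maps by inducing on the natural extension of the Gauss or Farey map is an idea found in \cite{KSSt,DKSa}. It would be interesting to know which polynomial families correspond to other Fuchsian groups.

\section{Preliminaries}\label{prelim}

Put $\sigma_j:=\sin(j\pi/q)/\sin(\pi/q)$ and $p_j:=\sigma_j/\sigma_{j+1}$, so that $0=p_0<\dots<p_{m-1}=\lambda<p_m=\infty$. For a digit $e\in\{0,\dots,m-1\}$ let $\hat e:=m-1-e$ and
$$g_e(x):=\frac{\sigma_{e+1}x+\sigma_e}{\sigma_{e+2}x+\sigma_{e+1}} .$$
This map has determinant $1$ and sends $[0,\infty]$ onto $[p_e,p_{e+1}]$. The relations $\sigma_{j+1}=\lambda\sigma_j-\sigma_{j-1}$ and $\sigma_{q-j}=\sigma_j$ give
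\begin{equation}\label{ident}
g_{e+1}=\frac1{\lambda-g_e},\qquad g_{m-1}(x)=x+\lambda,\qquad g_{\hat e}(1/x)=1/g_e(x).
\end{equation}
Define $F$ on $[0,\infty)$ by $F:=g_e^{-1}$ on $[p_e,p_{e+1})$. Then $F(1/x)=1/F(x)$ unless $x$ is one of the $p_e$. The \emph{digits} $e_1e_2\dots$ of $x$ are defined by $F^{j-1}x\in[p_{e_j},p_{e_j+1})$. For a word $w=e_1\dots e_n$ we write
$$g_w:=g_{e_1}\circ\dots\circ g_{e_n},\qquad \hat w:=\hat e_1\dots\hat e_n,\qquad S(w):=\sum_{j=1}^n(e_j-\hat e_j).$$

In the coordinate $x/(1+x)$, the derivative of $g_e$ is $(1+x)^2/((\sigma_{e+1}+\sigma_{e+2})x+\sigma_e+\sigma_{e+1})^2$. This is less than $1$, except at the fixed points $0$ of $g_0$ and $\infty$ of $g_{m-1}$. So a point is determined by its digits, and $\qm(x):=\sum e_jm^{-j}$ is an increasing homeomorphism $[0,\infty]\to[0,1]$ (cf.\ \cite{Pa}) with
\begin{equation}\label{conj}
\qm(Fx)\equiv m\,\qm(x)\pmod 1,\qquad \qm(1/x)=1-\qm(x).
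\end{equation}
An interval map with finitely many full M\"obius branches, expanding except at indifferent fixed points, is conservative and ergodic for Lebesgue measure \cite{Th}. Hence so is $F$. Since $g_e^{-1}(-y)=-g_e(y)$, the map
$$\tilde F(g_e(x),y):=(x,g_e(y))$$
of $(0,\infty)^2$ preserves $d\mu:=dx\,dy/(x+y)^2$. The digits of $y$ record the past. Thus $\tilde F$ is the natural extension of $(F,dx/x)$, and it is conservative and ergodic too. Almost everywhere it commutes with the $\mu$-preserving involution $\iota(x,y):=(1/x,1/y)$.

On $(0,\infty)$, the notation $\dist$ and the length $|I|$ of an interval will refer to the metric $dx/x$. In this metric $g_e$ has derivative $\frac{x}{x+p_e}-\frac{x}{x+p_{e+1}}\in(0,1)$. So on a given compact interval all the $g_e$ contract by a factor $\theta<1$. On such an interval the maps $g_w$ also have uniformly bounded distortion, because their coefficients are non-negative.

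For $0<\alpha\le1$ put
$$K_\alpha:=[\alpha,1/\alpha],\qquad X_\alpha:=\{x:F^nx\in K_\alpha\ \ \forall n\ge0\}.$$
The set $X_\alpha$ is compact and invariant under $x\mapsto1/x$. It is a null set by the next lemma.

\begin{lemma}\label{escape}
The measure of $U_n:=\{x:F^kx\in K_\alpha \text{ for } 0\le k\le n\}$ decays exponentially in $n$.
\end{lemma}

\begin{proof}
Fix $N$ with $N\lambda>1/\alpha$. If $y>N\lambda$, then $\tilde F^{-N}(x,y)$ lies over $x+N\lambda\notin K_\alpha$. Hence $\tilde F^N(U_{n+N}\times(0,\infty))\subset U_n\times(0,N\lambda]$. The omitted part of each fibre has relative mass $x/(x+N\lambda)\ge\alpha/(\alpha+N\lambda)$.
\end{proof}

\section{The two bifurcation sets}

\subsection{The bifurcation set for $\alpha$-Rosen maps}

The orbits of $T_\alpha$ can be followed with $F$ and the inversion.

\begin{lemma}\label{key}
If $0<z<\alpha$, then $T_\alpha\langle z\rangle=\langle1/z\rangle$, with derivative $-1/z^2$. If $z\ge\alpha$ has first digit $e$, then $T_\alpha^{\hat e}\langle z\rangle=\langle Fz\rangle$, with derivative $F'(z)$, and $T_\alpha^i\langle z\rangle<0$ for $0\le i<\hat e$.
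\end{lemma}

\begin{proof}
In the first case $\langle z\rangle=z$. In the second we use induction on $\hat e$. If $\hat e=0$, then $Fz=z-\lambda$. Otherwise $\alpha\le z<\lambda$, so $\langle z\rangle=z-\lambda<0$ and $T_\alpha\langle z\rangle=\langle z_1\rangle$, where $z_1=1/(\lambda-z)$. The derivative is $dz_1/dz$. By \eqref{ident}, $z_1=g_{e+1}(Fz)>z$, so the inductive hypothesis applies to $z_1$.
\end{proof}

Let $\chi(x):=-1$ for $x<1$ and $\chi(x):=1$ for $x\ge1$, and let $d(x):=e_1-\hat e_1$. If $F^nx$, $n\ge0$, is the first iterate of $x$ outside $K_\alpha$, put
$$\psi_\alpha(x):=S(e_1\dots e_n)+\chi(F^nx).$$
Finally, set
$$J_\alpha:=1+d+\psi_\alpha\circ F .$$
Then $\psi_\alpha=\chi$ off $K_\alpha$, $\psi_\alpha=J_\alpha-1$ on $K_\alpha\setminus X_\alpha$, and $\psi_\alpha(1/x)=-\psi_\alpha(x)$ almost everywhere.

\begin{proposition}\label{charE}
A parameter $\alpha\in(0,1]$ belongs to $\EE$ if and only if $\alpha\in X_\alpha$. The set $\EE$ is closed and has measure zero. On each component of its complement \eqref{matching} holds with fixed exponents, and $N-N'=J_\alpha(\alpha)$. If $\alpha\notin\EE$, then $J_\alpha$ is constant near $\alpha$.
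\end{proposition}

\begin{proof}
We have $\alpha-\lambda=\langle\alpha\rangle$ and $T_\alpha(\alpha)=\langle1/\alpha\rangle$. If $\alpha\in X_\alpha$, the orbits of these two points stay negative, by Lemma \ref{key}. Then \eqref{matching} forces $N\ge1$, and the two derivatives have opposite signs. So there is no matching.

Otherwise let $F^n\alpha$ be the first iterate outside $K_\alpha$, and put $A:=\sum_{j\le n}\hat e_j$ and $B:=\sum_{j\le n}e_j$. If $F^n\alpha\ne0$, Lemma \ref{key} gives
$$T_\alpha^A(\alpha-\lambda)=\langle F^n\alpha\rangle,\qquad T_\alpha^{B+1}(\alpha)=\langle1/F^n\alpha\rangle .$$
One of $F^n\alpha$ and $1/F^n\alpha$ is below $\alpha$. One more step therefore gives \eqref{matching}, with equal derivatives, for
$$(N,N')=(B+1,A+1)\ \text{ if }F^n\alpha<\alpha,\qquad (N,N')=(B+2,A)\ \text{ if }F^n\alpha>1/\alpha .$$
If $F^n\alpha=0$, then $F^{n-1}\alpha=p_{e_n}$ and its inverse is $p_{m-e_n}$. Hence $T_\alpha^A(\alpha-\lambda)=0=T_\alpha^B(\alpha)$, and the first pair of exponents works. In all cases $N-N'=J_\alpha(\alpha)$.

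For $0<k<n$ we have $F^k\alpha\ne\alpha^{\pm1}$, since otherwise $\alpha$ would be a periodic point in $X_\alpha$. So the exit time, the digits and the side of exit persist under small changes of the point and of the parameter, with one exception. If $F^n\alpha=0$, points to the left of $\alpha$ have last digit $e_n-1$ and exit above. This gives the same $(N,N')$ and the same value of $J_\alpha$. Hence $\EE$ is closed and the local constancy claims hold. Finally, $\EE\cap[a,1]\subset X_a$ is null for every $a>0$.
\end{proof}

\subsection{Encoding for Chebyshev maps}\label{knead}

The map $f_s$ has $m$ laps, which do not depend on $s$, and its critical values lie in $\{\pm s\}$. Its model is the zigzag map $Z(t):=\min_{k\in\mathbb Z}|mt-2k|$ of $[0,1]$. If $y$ is not precritical, let $\tau_s(y)$ be the point whose itinerary through the closed laps of $Z$ is the itinerary of $y$ under $f_s$. As in \cite{MT}, $\tau_s$ is non-decreasing and $\tau_s\circ f_s=Z\circ\tau_s$. Since $P$ is even or odd, $\tau_s(-y)=1-\tau_s(y)$. The \emph{kneading invariant} is $\tau(s):=\lim_{y\uparrow s}\tau_s(y)$.

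The following proof adapts the intermediate value argument of \cite{MT}.

\begin{proposition}\label{charL}
$\Lambda_q$ is equal to $\Gamma:=\{t\in[0,1]:1-t\le Z^n(t)\le t\ \ \forall n\ge0\}$.
\end{proposition}

\begin{proof}
A non-precritical orbit starting in $(-s,s)$ stays there. So $1-\tau(s)\le Z^n\tau_s(y)\le\tau(s)$, and letting $y\uparrow s$ gives $\tau(s)\in\Gamma$.

If $s$ is not precritical for $f_s$, then $\tau$ is continuous at $s$. Suppose instead that $f_s^{n-1}(s)$ is critical, with $n\ge1$ minimal. There is an interval $U$ around $s$ on which, for all $r$ close to $s$, the function $f_r^n$ has constant sign and $\phi:=|f_r^n|$ satisfies $|\phi'|\le\frac13$. Moreover $\phi$ has a single critical point $c\in U$. It is close to $s$, and it is a maximum with $\phi(c)=r$.

If $r\ne c$, then $\phi$ maps the interval of centre $r$ and radius $|r-c|/2$ into itself. If $r=c$, the same holds for a small interval $(c-\delta,c)$. This interval contains no precritical point, so $\tau_r$ is equal to $\tau(r)$ on it. The two sides of $c$ correspond to two laps of $Z^n$ with a common endpoint $u$, independent of $r$. The identity $\tau_r(\phi(y))=\tau_r(y)$ then says that $\tau(r)$ is one of the two solutions of
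\begin{equation}\label{two}
1-m^n|t-u|=t .
\end{equation}
Strictly between these solutions we have $\max(Z^nt,1-Z^nt)\ge1-m^n|t-u|>t$, so no point of $\Gamma$ lies there.

Consequently, if $t\in\Gamma$ were not a value of $\tau$, the sets $\{\tau<t\}$ and $\{\tau>t\}$ would both be open and would cover $(0,1]$. The second contains $1$, because $\tau(1)=1$. The first contains all small $s$, for which $\tau(s)=\min\Gamma$. Indeed, for odd $m$ the orbit stays in the middle lap and $\tau(s)=\frac12$. For even $m$, the map $|f_s|$ preserves $(0,s]$, and $\tau(s)$ is the larger solution of \eqref{two} with $n=1$, $u=\frac12$. This contradicts the connectedness of $(0,1]$.
\end{proof}

\section{From kneading sequences to entropy}

\begin{proof}[Proof of Theorem \ref{mth}]
We have $\varphi=1-\qm$ and $\qm(1)=\frac12$. Let $\|\cdot\|$ be the distance to the nearest integer and put $t:=\varphi(\alpha)$. By \eqref{conj}, $F^n\alpha\in K_\alpha$ if and only if $\|m^nt\|\ge1-t$. Since $\|m^nt\|=\|Z^nt\|$, we get $\alpha\in X_\alpha\iff t\in\Gamma$. Also $\varphi(0)=1\in\Gamma$. Now apply Propositions \ref{charE} and \ref{charL}.
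\end{proof}

For $q=3$ the map $\min(F,1/F)$ on $[0,1]$ is the Farey map and $Z$ is the tent map. So our two sets are those of \cite{BCIT}, by Lemma 3.3 and Section 5.2 of that paper. We now show how the digits of the kneading invariant control $h$.

\subsection{A formula for the entropy}

For almost every point of $(0,\infty)^2$, whose $\tilde F$-orbit we write as $(x_n,y_n)_{n\in\mathbb Z}$, define $\eta_\alpha:=\chi(x_n)$, where $n$ is the largest integer $\le0$ with $x_n\notin K_\alpha$. Put $\eta^-_\alpha:=\eta_\alpha\circ\tilde F^{-1}$. Then
\begin{equation}\label{relay}
\eta_\alpha=\chi+1_{K_\alpha}(\eta_\alpha^--\chi),
\end{equation}
where functions of $x$ are regarded as functions of $(x,y)$. Define
$$\rho_\alpha(x):=\int_{\{y:\ \eta_\alpha^-(x,y)=1\}}\frac{dy}{(x+y)^2}.$$

\begin{lemma}\label{rho}
If $N$ is an integer with $N\lambda>1/\alpha$, then $1/(x+N\lambda)\le\rho_\alpha(x)\le1/x$. The function $(\beta,x)\mapsto\rho_\beta(x)$ is continuous at $(\alpha,\alpha)$, unless $\alpha$ is an $F$-periodic point of $\EE$. The function $\alpha\mapsto\rho_\alpha(\alpha)$ is real-analytic on each matching interval.
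\end{lemma}

\begin{proof}
If $y$ has digits $b_1b_2\dots$, then $x_{-n}=g_{b_n\dots b_1}(x)$. For $y>N\lambda$ this sequence begins with $x+\lambda,\dots,x+N\lambda$, which gives the lower bound. The upper bound is clear.

Fix $y$ whose digits contain arbitrarily long blocks of the digit $m-1$; almost every $y$ has this property. The backward orbit of $(\alpha,y)$ then leaves $K_\alpha$. If it meets $\alpha^{\pm1}$ before leaving, $\alpha$ is a periodic point of $\EE$. Otherwise $\eta_\beta^-(x,y)$ is constant for $(\beta,x)$ near $(\alpha,\alpha)$, and dominated convergence gives continuity. It also follows that, on a matching interval, the domain of integration for $\rho_\alpha(\alpha)$ does not depend on $\alpha$. The integral of $(\alpha+y)^{-2}$ over a fixed subset of $(0,\infty)$ is holomorphic for $\operatorname{Re}\alpha>0$.
\end{proof}

Put
$$c_\alpha:=\tfrac12\big(m-1-\eta_\alpha d+\chi(\eta_\alpha-\eta_\alpha^-)\big),\qquad \cA(\alpha):=\tfrac12\int c_\alpha\,d\mu .$$

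\begin{proposition}\label{abramov}
$T_\alpha$ has a unique absolutely continuous invariant probability measure, and $h(\alpha)\cA(\alpha)$ is a finite positive constant depending only on $q$.
\end{proposition}

\begin{proof}
Let $\Sigma:=\{x<\alpha,\ \eta_\alpha^-=1\}$. It has positive measure by Lemma \ref{rho}, and finite measure because it lies in $\{x<1,\ y\ge p_1\}$. An orbit visits $\Sigma$ and $\iota\Sigma$ alternately, at the times when $\eta_\alpha$ changes sign. For a point of $\Sigma$, let $n$ be the first time with $x_n>1/\alpha$, and put $\tilde R:=\iota\circ\tilde F^n$. Then $\tilde R$ is a measure-preserving bijection of $\Sigma$ whose square is the first return map $\tilde F_\Sigma$. In particular it is ergodic.

The map $\tilde R$ projects to the map $R(x):=1/x_n$ of $(0,\alpha)$, with positive invariant density $\rho_\alpha$. It is the natural extension of $R$, because a backward $R$-orbit determines all past digits. By Lemma \ref{key}, $R$ is the first return map of $T_\alpha$ to $(0,\alpha)$, with return time $1+e_1+\dots+e_n$.

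On $\{\eta_\alpha=-1\}$ we have $c_\alpha=e_1+1_\Sigma$, and this set is tiled by the orbit segments from $\Sigma$ to $\iota\Sigma$. So the integral of the return time is $\int_{\{\eta_\alpha=-1\}}c_\alpha\,d\mu$. This equals $\cA(\alpha)$, as $c_\alpha\circ\iota=c_\alpha$. It is finite, since $x\le1/\alpha$ on this set and $e_1=0$ for $x<p_1$. Spreading $\rho_\alpha\,dx$ along the $T_\alpha$-orbits gives an ergodic invariant measure of mass $\cA(\alpha)$. By Lemma \ref{key} almost every $T_\alpha$-orbit enters $(0,\alpha)$, so uniqueness follows from the ergodicity of $R$.

By the formula of Abramov and Krengel \cite{Kr}, for a conservative ergodic map the product of the measure of a set and the entropy of the first return map is the same for all sets of finite positive measure. Thus
$$\cA(\alpha)h(\alpha)=\mu(\Sigma)h(R)=\tfrac12\mu(\Sigma)h(\tilde F_\Sigma)$$
does not depend on $\alpha$. It is finite and positive because $h(\lambda/2)$ is \cite{Na1,Na2}.
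\end{proof}

It therefore suffices to study $\cA$. The main tool is the following identity.

\begin{proposition}\label{var}
For all $\alpha,\beta\in(0,1]$,
\begin{equation}\label{main}
\cA(\beta)-\cA(\alpha)=\int_\alpha^\beta J_\alpha(x)\rho_\beta(x)\,dx .
\end{equation}
\end{proposition}

\begin{proof}
Let $\xi:=\eta_\beta-\eta_\alpha$ and $\xi^-:=\xi\circ\tilde F^{-1}$. These bounded functions have supports of finite measure, since $\xi$ vanishes off $K_\alpha\cup K_\beta$. We have
$$4(\cA(\beta)-\cA(\alpha))=\int\big(-\xi d+\chi(\xi-\xi^-)\big)\,d\mu .$$
By Lemma \ref{escape}, $\psi_\alpha-\chi$ is integrable, hence so is $\xi^-\psi_\alpha$. We may therefore add to the integrand the coboundary $\xi^-\psi_\alpha-\xi\cdot(\psi_\alpha\circ F)$. Put $j:=d+\psi_\alpha\circ F-\chi$, so that $\psi_\alpha-\chi=1_{K_\alpha}j$. By \eqref{relay}, the integrand becomes
$$j\,(1_{K_\alpha}\xi^--\xi)=j\,(1_{K_\alpha}-1_{K_\beta})(\eta_\beta^--\chi).$$
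This function is $\iota$-invariant, so its integral is twice the integral over $x<1$. There $j=J_\alpha$, and $\eta^-_\beta-\chi$ is twice the indicator of $\{\eta_\beta^-=1\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reg}(a) and of the bound in (b)]
By \eqref{main}, Proposition \ref{charE} and Lemma \ref{rho},
\begin{equation}\label{ode}
\cA'(\alpha)=J_\alpha(\alpha)\rho_\alpha(\alpha)\qquad(\alpha\notin\EE),
\end{equation}
and (a) follows. Let $n(x)$ be the first exit time of $x$ from $K_a$. For $\alpha,\beta,x\in[a,1]$ we have $|J_\alpha(x)\rho_\beta(x)|\le Cn(x)$. By Lemma \ref{escape}, $n(x)$ is integrable, so $\cA$ is absolutely continuous on $[a,1]$. The same lemma gives $\delta>0$ such that, for $\alpha<\beta$ and every $k$,
$$\int_\alpha^\beta n(x)\,dx\le k(\beta-\alpha)+Ce^{-\delta k}.$$
Take $k=\lceil\delta^{-1}\log(2/(\beta-\alpha))\rceil$. Both conclusions pass to $h$, since $\cA$ is continuous and positive.
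\end{proof}

\subsection{Periodic windows}

Fix $\alpha\in\EE\setminus\{0\}$, and drop the subscript from $K$, $X$ and $\psi$. The endpoints of $K$ belong to $X$. Call a component of $(0,\infty)\setminus F^{-1}X$ a \emph{gap}. For $1\le e\le m-1$, the gap containing $p_e$ is
$$Q_e:=(g_{e-1}(1/\alpha),\,g_e(\alpha)),$$
and $J_\alpha=e-\hat e$ on it, on both sides of $p_e$. By induction on the exit time, it follows that $\psi$ is locally constant off $X$ and that $J_\alpha$ is constant on every gap.

\begin{proposition}\label{window}
Suppose that $\alpha\in\EE\setminus\{0\}$ has periodic digits $w^\infty$, with $w=e_1\dots e_p$ of minimal length. Then $e_p\ge1$, and
$$W_\alpha:=g_{e_1\dots e_{p-1}}(Q_{e_p})$$
is a gap with right endpoint $\alpha$, on which $J_\alpha=S(w)$. If $S(w)=0$, then $h$ is constant on $W_\alpha$. If $S(w)\ne0$, there are $c>0$ and $\beta_k\downarrow\alpha$ with
$$|h(\beta_k)-h(\alpha)|\ge c\,(\beta_k-\alpha)\log\frac1{\beta_k-\alpha}.$$
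\end{proposition}

\begin{proof}
Since $g_{e_p}(\alpha)=F^{p-1}\alpha\ge\alpha>g_0(\alpha)$, we have $e_p\ge1$. A gap with right endpoint in $(\alpha,1/\alpha]$ is a component of $K\setminus X$, so its image under any $g_e$ is a gap. Pulling $Q_{e_p}$ back along the orbit of $\alpha$ shows that $W_\alpha$ is a gap. Points just to the left of $\alpha$ have iterates in $K$ at times $1,\dots,p-1$ and then exit below, so $J_\alpha=S(w)$ there. The case $S(w)=0$ now follows from \eqref{main}.

If $S(w)\ne0$, the orbit of $\alpha$ avoids $1/\alpha$. So $J_\alpha\circ g_w=S(w)+J_\alpha$ on a small interval $[\alpha,\beta_0]$. Put $\beta_k:=g_w^k(\beta_0)$. By \eqref{main} and bounded distortion,
$$\cA(\beta_k)-\cA(\alpha)=kS(w)\int_\alpha^{\beta_k}\rho_{\beta_k}\,dx+O(\beta_k-\alpha).$$
The densities are bounded below, and $k$ is comparable to $\log(1/(\beta_k-\alpha))$.
\end{proof}

For $k\ge2$ the point with digits $(0^k1)^\infty$ belongs to $\EE$ and has $S(w)<0$. This proves the optimality claim in Theorem \ref{reg}(b). We call the window $W_\alpha$ \emph{neutral} if $S(w)=0$.

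\begin{proof}[Proof of Theorem \ref{reg}(c)]
If $q=2k+2$, then $\gamma=1$ has digits $k^\infty$ and $\psi_\gamma=\chi$. By \eqref{ident}, $W_\gamma=(g_{k-1}(1),1)=(\lambda-1,1)$.

If $q=2k+3$, then $\sigma_{k+2}=\sigma_{k+1}$ and $\sigma_k=(\lambda-1)\sigma_{k+1}$. So the equation for $\gamma$ reads $g_k(1/\gamma)=\gamma$, and $\gamma$ has digits $(k\hat k)^\infty$. The interior of $K_\gamma$ is $Q_{k+1}$, where $\psi_\gamma=0$. The left endpoint of $W_\gamma$ is $g_k(\gamma)=\lambda-1/g_{k+1}(\gamma)=\lambda-\gamma$.

In both cases $\psi_\gamma$ is a step function which jumps up at each point of the finite set $X_\gamma$. Hence $J_\gamma$ increases strictly from each gap to the next. It vanishes on $W_\gamma$. By \eqref{main}, $\cA(\beta)\ge\cA(\gamma)$, with equality exactly on $\overline{W_\gamma}$.
\end{proof}

\subsection{Plateaux}\label{plat}

For $\alpha\in\EE\setminus\{0\}$, let $Y=Y_\alpha$ be the set of points having no neighbourhood on which $\psi$ is almost everywhere constant. It is a non-empty closed subset of $X$, invariant under $x\mapsto1/x$. Since $\psi=d+\psi\circ F$ on $K$,
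\begin{equation}\label{Yinv}
x\in Y\iff Fx\in Y\qquad\text{for }x\text{ in the interior of }K .
\end{equation}

\begin{lemma}\label{Y}
\begin{enumerate}
\item[(a)] There is $\theta<1$ with $\dist(x,X)\le\theta\dist(Fx,X)$ whenever $x\in K$ and $Fx\in K_{\alpha/2}$.
\item[(b)] If $\alpha\in Y$, then $Y=X$.
\item[(c)] For $\alpha<\beta\le1$, the function $h$ is constant on $(\alpha,\beta)$ if and only if $\beta\le\min Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $x=g_e(Fx)$ and let $z\in X$ be nearest to $Fx$. Either $g_e(z)\in K$, and then $g_e(z)\in X$, or an endpoint of $K$ lies between $x$ and $g_e(z)$. In both cases $\dist(x,X)\le\dist(x,g_e(z))\le\theta\dist(Fx,z)$.

(b) If $\alpha\in Y$, the proof of (a) applies with $Y$ in place of $X$, by \eqref{Yinv}. So $\dist(x,Y)\le\theta^n|K|$ for all $x\in X$ and all $n$.

(c) The condition $\beta\le\min Y$ says that $\psi=-1$, that is $J_\alpha=0$, almost everywhere on $(\alpha,\beta)$. It is sufficient by \eqref{main}. Conversely, let $h$ be constant on $(\alpha,\beta)$. We show that $\psi(x)=-1$ for $x\in(\alpha,\beta)\setminus X$, by induction on the exit time from $K$. Such an $x$ is not in $\EE$, so \eqref{ode} gives $J_x(x)=0$, that is, $\psi_x(x)=-1$. Let $x'$ be its first iterate outside $K_x$. Either $x'\notin K$, or the inductive hypothesis applies to $x'$ or $1/x'$. In both cases $\psi(x')=\chi(x')$, and so $\psi(x)=\psi_x(x)=-1$.
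\end{proof}

For $q=3$ the next statement is part of \cite[Theorem 1]{CT2}.

\begin{proposition}
Every plateau of $h$ is a neutral window.
\end{proposition}

\begin{proof}
Let $(a,b)$ be a plateau. The points $(0^k1)^\infty$ show that $a>0$, and \eqref{ode} shows that $a\in\EE$. By Lemma \ref{Y}(c), $b=\min Y_a$. Thus $Y_a\subset K_b$ is forward invariant by \eqref{Yinv}, and $b\in\EE$. As $\psi_a=\chi$ almost everywhere off $K_b$, we have $\psi_b=\psi_a$ almost everywhere. Hence $Y_a=Y_b=X_b$, by Lemma \ref{Y}(b). Using \eqref{Yinv} again, we see that $(a,b)$ lies in a gap for the parameter $b$, on which $J_b=J_a=0$.

It remains to show that $b$ is periodic, for then this gap is $W_b$, and it equals $(a,b)$ by maximality. If $Fb\ne b$, then $Fb$ is the right endpoint of a component of $K_b\setminus X_b$. Such a component is either some $Q_e$, or is mapped by $F$ onto a component at least $1/\theta$ times longer. So some iterate of $b$ is the right endpoint $g_e(b)$ of a $Q_e$, and the next iterate is $b$.
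\end{proof}

\section{Kneading sequences and differentiability}

Fix $\alpha\in\EE\cap(0,1)$, with digits $e_1e_2\dots$, and put $G_n:=g_{e_1\dots e_n}$.

\subsection{Cuts and flat parameters}

Let $D_0=D_1:=K$ and $D_{n+1}:=K\cap g_{e_{n+1}}^{-1}(D_n)$ for $n\ge1$. These are levels of a Hofbauer tower (see \cite{HK}). For $n\ge1$ the interval $C_n:=G_n(D_n)$ consists of the points $x$ which share their first $n$ digits with $\alpha$ and satisfy $Fx,\dots,F^nx\in K$. The intervals $C_n$ shrink to $\alpha$, and
\begin{equation}\label{JC}
J_\alpha=1+S(e_1\dots e_n)+\psi\circ F^n\quad\text{on }C_n .
\end{equation}

\begin{definition}\label{flat}
A \emph{cut} is a pair $(n,e)$ with $n\ge1$ and $p_e\in D_n$. Its \emph{index} is $S(e_1\dots e_ne)$. The parameter $\alpha$ is \emph{flat} if there are infinitely many cuts, their times $n_1\le n_2\le\cdots$ (listed with multiplicity) satisfy $n_{k+1}-n_k\to\infty$, and all but finitely many cuts have index zero.
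\end{definition}

This condition can be read off from the digits. Put $i_1=j_1:=0$. Let $i_{n+1}:=i_n+1$ if $e_{n+1}=e_{i_n+1}$, and $i_{n+1}:=0$ otherwise. Let $j_{n+1}:=j_n+1$ if $e_{n+1}=\hat e_{j_n+1}$, and $j_{n+1}:=0$ otherwise. Thus $e_1\dots e_n$ ends both with $e_1\dots e_{i_n}$ and with $\hat e_1\dots\hat e_{j_n}$.

\begin{lemma}\label{tower}
With $i=i_n$ and $j=j_n$, we have
$$D_n=[F^i\alpha,\,1/F^j\alpha]\subset D_i\cap(1/D_j).$$
The pair $(n,e)$ is a cut if and only if $e_{i+1}<e\le\hat e_{j+1}$. In that case $Q_e\subset D_n$, and $J_\alpha$ is equal to the index on $G_n(Q_e)$. If there is no cut at time $n$, then $i$ and $j$ both increase by one and $F$ maps $D_n$ homeomorphically onto $D_{n+1}$.
\end{lemma}

\begin{proof}
We prove the formula by induction. If the left endpoint $F^i\alpha$ has first digit $e_{n+1}$, its image lies in $K$ and is the left endpoint of $D_{n+1}$. Moreover $D_{n+1}\subset K\cap g_{e_{i+1}}^{-1}(D_i)\subset D_{i+1}$. Otherwise its first digit is smaller, and the left endpoint of $D_{n+1}$ is $\alpha$. The right endpoint is treated symmetrically. The other claims follow from the formula and \eqref{JC}, since the endpoints of $D_n$ belong to $X$.
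\end{proof}

\subsection{The criterion}

The next lemma compares parameter space with phase space near $\alpha$.

\begin{lemma}\label{visible}
Suppose that $h$ is differentiable at $\alpha$. There is a number $L$ with the following property. If the intervals $U_k$ converge to $\alpha$, each lies in a gap, and $|U_k|\ge\epsilon\dist(U_k,\alpha)$ for some fixed $\epsilon>0$, then $J_\alpha=L$ on $U_k$ for all large $k$.
\end{lemma}

\begin{proof}
Replace $U_k$ by its middle third. Since $F$ is a local diffeomorphism at $\alpha$, there is $\epsilon'>0$ with $\dist(F\beta,X)\ge\epsilon'\dist(\beta,\alpha)>0$ for $\beta\in U_k$ and $k$ large.

We claim that $\beta\notin\EE$ and $J_\beta(\beta)=J_\alpha(\beta)$ for all $\beta\in U_k$, once $k$ is large. Let $n\ge1$ be minimal with $F^n\beta\notin K_\alpha\cap K_\beta$. The claim holds for $\beta$ unless $F^n\beta$ lies in the symmetric difference of $K_\alpha$ and $K_\beta$. Suppose that this happens for a sequence $\beta\to\alpha$. Then $\dist(F^n\beta,X)\le\dist(\beta,\alpha)$, and Lemma \ref{Y}(a) gives $\epsilon'\le\theta^{n-1}$. So we may take $n$ constant, and in the limit $F^n\alpha=\alpha^{\pm1}$. Near $\alpha$ the map $F^n$ is increasing and expanding. If $F^n\alpha=\alpha$, then $F^n\beta$ is further from $\alpha$ than $\beta$ is. If $F^n\alpha=1/\alpha$, then $F^n\beta$ and $1/\beta$ are on opposite sides of $1/\alpha$. In neither case is $F^n\beta$ in the symmetric difference, and the claim follows.

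By \eqref{ode}, $\cA'(\beta)=J_\alpha(U_k)\rho_\beta(\beta)$ on $U_k$. The average of $\cA'$ over $U_k$ tends to $\cA'(\alpha)$. If $\alpha$ is not periodic, Lemma \ref{rho} shows that the integers $J_\alpha(U_k)$ tend to $L:=\cA'(\alpha)/\rho_\alpha(\alpha)$. If $\alpha$ is periodic, Proposition \ref{window} forces $S(w)=0$ and $\cA'(\alpha)=0$. The densities are bounded below, so these integers tend to $L:=0$.
\end{proof}

\begin{proposition}\label{nec}
If $\alpha$ lies in no plateau and $h$ is differentiable at $\alpha$, then $\alpha$ is flat.
\end{proposition}

\begin{proof}
\emph{Step 1: for every $\epsilon>0$ and all large $n$, the set $Y\cap D_n$ lies within $\epsilon$ of the endpoints of $D_n$.} Otherwise some neighbourhood of a point of $Y$ is contained in infinitely many $D_n$. It contains two intervals, disjoint from $X$, on which $\psi$ takes different values. By bounded distortion, their images under $G_n$ satisfy the hypotheses of Lemma \ref{visible}. By \eqref{JC}, they contradict its conclusion.

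\emph{Step 2: $Y=X$.} By Lemma \ref{Y}(b), it suffices to show that $\alpha\in Y$. Suppose not. Then $J_\alpha=0$ almost everywhere on a right neighbourhood of $\alpha$. If $F\alpha\notin Y$, this holds on a full neighbourhood, and $\alpha$ lies in a plateau by \eqref{main}. So $F\alpha\in Y$. But $Y$ is now a compact, forward invariant subset of the interior of $K$. Hence the orbit of $F\alpha$ stays at some distance $\epsilon>0$ from $\partial K$. Since the $g_e$ contract, induction shows that $D_n$ contains the $\epsilon$-neighbourhood of $F^n\alpha\in Y$ for all $n\ge1$. This contradicts Step 1.

\emph{Step 3: there are infinitely many cuts, and $n_{k+1}-n_k\to\infty$.} If there were finitely many, $F$ would eventually expand $D_n$ at every step, so $D_n$ would be a point. Then $\alpha$ would be isolated in $F^{-1}X$, and Lemma \ref{visible} would give $J_\alpha=L$ on both adjacent gaps. This contradicts $F\alpha\in Y$.

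At a cut $(n,e)$, the endpoints of $Q_e$ belong to $X=Y$. By Step 1, the lengths of both components of $D_n\setminus Q_e$ tend to zero. So a late cut is the only one at its time, and $|D_{n+1}|\to0$. Between cuts the length grows by a bounded factor at each step, and the next cut needs length at least $\min_e|Q_e|$. Hence $n_{k+1}-n_k\to\infty$.

\emph{Step 4: the indices vanish.} By Lemma \ref{visible}, applied to the intervals $G_n(Q_e)$, all late cuts have index $L$. Let $(n,e)$ and $(n',e')$ be consecutive late cuts. Then $l:=n'-n-1$ is large, and $e_{n+1}$ is $e$ or $e-1$.

If $e_{n+1}=e$, then $i_{n'}=l$, and $(l,e')$ is a cut by Lemma \ref{tower}. Since $e_1\dots e_{n'}e'=(e_1\dots e_ne)(e_1\dots e_le')$, we get $L=L+L$. If $e_{n+1}=e-1$, then $j_{n'}=l$, and $(l,\widehat{e'}+1)$ is a cut because $1/p_{e'}=p_{\widehat{e'}+1}$. In this case
$$L=S(e_1\dots e_{n+1})-S(e_1\dots e_l\widehat{e'})=(L-2)-(L-2).$$
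In both cases $L=0$.
\end{proof}

\begin{proposition}\label{suf}
If $\alpha$ is flat, then $h'(\alpha)=0$.
\end{proposition}

\begin{proof}
The intervals $D_{n_k+1}$ are non-degenerate, and their lengths tend to zero by expansion between cuts. By Lemma \ref{tower}, $\alpha$ is therefore not periodic. So $F^n\alpha\ne\alpha^{\pm1}$ for $n\ge1$, and $\alpha$ is interior to every $C_n$.

Let $(n,e)$ be a late cut, with $n=n_k$. The component of $D_n\setminus Q_e$ containing $F^n\alpha$ is $g_{e_{n+1}}(D_{n+1})$. Hence
\begin{equation}\label{close}
\dist(F^n\alpha,Q_e)\to0\quad\text{along the cuts }(n,e).
\end{equation}
Let $V_k$ be the other component. We claim that $|V_k|\to0$ as well. Both $i=i_n$ and $j=j_n$ are at least $n_k-n_{k-1}-1$, and by Lemma \ref{tower} the pairs $(i,e)$ and $(j,m-e)$ are cuts. Applying \eqref{close} to them, and using $Q_{m-e}=1/Q_e$, we find that both endpoints of $D_n$ approach $Q_e$. This proves the claim.

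The set $C_{n_k}\setminus C_{n_{k+1}}$ is the union of $U_k:=G_n(Q_e)$ and $B_k:=G_n(V_k)$, and $U_k$ separates $B_k$ from $\alpha$. The index is zero, so $J_\alpha=0$ on $U_k$ and $|S(e_1\dots e_n)|<m$. By \eqref{JC} and bounded distortion,
$$\int_{B_k}|J_\alpha|\,dx\le C|U_k|\int_{V_k}(1+|\psi|)\,dx=o(|U_k|).$$
If $B_k$ meets the interval between $\alpha$ and $\beta$, then $U_k$ is contained in that interval. The $U_k$ are disjoint. Summing over these $k$ and using \eqref{main}, we get $\cA(\beta)-\cA(\alpha)=o(|\beta-\alpha|)$.
\end{proof}

\subsection{Hausdorff dimension}

\begin{proposition}\label{dim}
The set of flat parameters has Hausdorff dimension zero.
\end{proposition}

\begin{proof}
Fix $a>0$ and integers $R,N$. Consider the flat $\alpha\ge a$ whose cut times beyond $N$ are at least $R$ apart. If there is no cut at time $n$, then $e_{n+1}=e_{i_n+1}$ is determined by the earlier digits. So $e_1\dots e_n$ is determined by $e_1$, the cut times below $n$, and the digit following each of them. This leaves $O(e^{n\epsilon_R})$ possibilities, where $\epsilon_R\to0$ as $R\to\infty$. Two such parameters with the same first $n$ digits are at distance at most $\theta^n|K_a|$, where $\theta<1$ depends only on $a$. The dimension of this set is thus at most $\epsilon_R/\log(1/\theta)$. Take the union over $N$, then let $R\to\infty$ and $a\to0$.
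\end{proof}

\subsection{A flat parameter outside the plateaux}

Let $q=3$. Our example has the combinatorics of the Fibonacci map \cite{HK,LM}, with the first steps changed so that the indices vanish. For a word $w$ ending in $0$, let $w^+$ be $w$ with its last digit replaced by $1$. Let $r(1),\dots,r(4)$ be $0,0,2,1$, and let $r(k):=k-2$ for $k\ge5$. Define
$$w_0:=0,\qquad w_k:=w_{k-1}\widehat{w_{r(k)}^+},$$
so that $w_1,\dots,w_4$ are $00$, $000$, $000110$, $00011010$. Let $\ell_k$ be the length of $w_k$. By induction, $S(w_k)=-2$ for $k\ge3$. The limit $e_1e_2\dots$ of these words is the digit sequence of
$$\alpha=[0;3,2,1,1,1,3,3,3,2,1,2,\dots]=0.2959\dots$$

\begin{proposition}\label{ex}
This parameter belongs to $\EE$, is flat, and lies in no plateau.
\end{proposition}

\begin{proof}
Call a word \emph{admissible} if each of its suffixes $v$, of length $l$ say, satisfies $e_1\dots e_l\le v\le\hat e_1\dots\hat e_l$ lexicographically. Call $u$ \emph{split} if $u0$ and $u1$ are admissible. Both properties pass to suffixes and complements. We first show:
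\begin{equation}\label{split}
\text{if }e_1\dots e_j\text{ is split, then }e_1\dots e_j0=w_t\text{ for some }t.
\end{equation}
Admissibility of $e_1\dots e_j0$ forces $e_{j+1}=0$. If $\ell_t\le j<\ell_{t+1}-1$, then $e_1\dots e_{j+1}=w_t\hat e_1\dots\hat e_{i+1}$ with $i=j-\ell_t$. Then $e_1\dots e_i$ is split too, so $e_{i+1}=0$ and $e_{j+1}=1$. This contradiction proves \eqref{split}.

\emph{Membership in $\EE$.} We show by induction that $w_k$ and $w_k^+$ are admissible. For $k\le4$ this is seen by inspection. For $k\ge5$ they have the form $w_{k-1}v$, with $\hat v\in\{w_{k-2},w_{k-2}^+\}$. Only suffixes $u0v$ need to be checked, where $u0$ is a suffix of $w_{k-1}$, so that $u$ is split. The upper bound holds because $u1$ is admissible. The lower bound holds unless $u0$ is a prefix of $e_1e_2\dots$, and then $u0=w_t$ by \eqref{split}. The case $t=k-1$ is clear. If $t<k-1$, then $r(t+1)<k-2$, so $v$ begins with $\widehat{w_{r(t+1)}}$. This is larger than the word $\widehat{w^+_{r(t+1)}}$ which follows $w_t$ in $e_1e_2\dots$. Hence $\alpha\in X_\alpha$.

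\emph{Flatness.} The digits of $z_k:=1/F^{\ell_k}\alpha$ begin with $w^+_{r(k+1)}$, so $z_k>\alpha$ and $z_k\to\alpha$. The orbit of $\alpha$ is thus infinite. By Lemma \ref{tower} no $D_n$ is a point, so there are infinitely many cuts.

At a cut time $n$ the word $e_2\dots e_n$ is split, since $F$ maps the endpoints of $G_n(Q_1)$ into $X$. For large $n$ write $e_1\dots e_n=w_k\hat e_1\dots\hat e_j$, with $k\ge8$ and $0\le j<\ell_{k-1}$. By \eqref{split}, $e_1\dots e_j0=w_t$ for some $t\le k-1$. As $w_k$ ends with $w_{k-4}$, the word $w_{k-4}\hat e_1\dots\hat e_j$ is also split. If $t<k-5$, this word is a prefix of $e_1e_2\dots$, which contradicts \eqref{split} because $\ell_{k-4}<\ell_{k-4}+\ell_t<\ell_{k-3}$. So every late cut satisfies
$$n+1=\ell_k+\ell_t,\qquad k-5\le t\le k-1 .$$
The differences between these times tend to infinity, and the index is $S(w_k)-S(w_t)=0$.

\emph{No plateau.} By Lemma \ref{Y}(c), it suffices to show that $\psi$ is not almost everywhere constant on $E_k:=[\alpha,z_k]$ for any $k\ge3$. The interior of $E_3$ contains $\frac13$ and $\frac12$, near which $\psi$ equals $-2$ and $-1$. For $k\ge4$, the endpoints of $E_k$ lie in $X$ and their digits begin with $w_{k-1}$ and $w_{k-1}^+$. So $F^i(E_k)\subset K$ for $i<\ell_{k-1}$. On the part of $E_k$ with prefix $w_{k-1}$ we therefore have $\psi=S(w_{k-1})+\psi\circ F^{\ell_{k-1}}$. The image of this part contains $1/E_{k-1}$, and the claim follows by induction.
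\end{proof}

Propositions \ref{nec}, \ref{suf}, \ref{dim} and \ref{ex} together prove Theorem \ref{diff}.

\begin{thebibliography}{KSSm}

\bibitem[BCIT]{BCIT} {\sc C Bonanno, C Carminati, S Isola, G Tiozzo}, {\it Dynamics of continued fractions and kneading sequences of unimodal maps}, Discrete Contin. Dyn. Syst. {\bf 33} (2013); arXiv:1012.2131.

\bibitem[CKS]{CKS} {\sc K Calta, C Kraaikamp, T A Schmidt}, {\it Synchronization is full measure for all $\alpha$-deformations of an infinite class of continued fraction transformations}, arXiv:1701.04498.

\bibitem[CIT]{CIT} {\sc C Carminati, S Isola, G Tiozzo}, {\it Continued fractions with $SL(2,\mathbb Z)$-branches: combinatorics and entropy}, Trans. Amer. Math. Soc. {\bf 370} (2018); arXiv:1312.6845.

\bibitem[CT1]{CT1} {\sc C Carminati, G Tiozzo}, {\it A canonical thickening of $\mathbb Q$ and the entropy of $\alpha$-continued fraction transformations}, Ergodic Theory Dynam. Systems {\bf 32} (2012); arXiv:1004.3790.

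\bibitem[CT2]{CT2} {\sc C Carminati, G Tiozzo}, {\it Tuning and plateaux for the entropy of $\alpha$-continued fractions}, Nonlinearity {\bf 26} (2013); arXiv:1111.2554.

\bibitem[DKSa]{DKSa} {\sc K Dajani, C Kraaikamp, S Sanderson}, {\it Inducing contractions of the mother of all continued fractions}, arXiv:2504.02350.

\bibitem[DKS]{DKS} {\sc K Dajani, C Kraaikamp, W Steiner}, {\it Metrical theory for $\alpha$-Rosen fractions}, J. Eur. Math. Soc. {\bf 11} (2009), 1259--1283.

\bibitem[HK]{HK} {\sc F Hofbauer, G Keller}, {\it Quadratic maps without asymptotic measure}, Comm. Math. Phys. {\bf 127} (1990), 319--337.

\bibitem[KSSm]{KSSm} {\sc C Kraaikamp, T A Schmidt, I Smeets}, {\it Natural extensions for $\alpha$-Rosen continued fractions}, J. Math. Soc. Japan {\bf 62} (2010); arXiv:0905.4588.

\bibitem[KSSt]{KSSt} {\sc C Kraaikamp, T A Schmidt, W Steiner}, {\it Natural extensions and entropy of $\alpha$-continued fractions}, Nonlinearity {\bf 25} (2012); arXiv:1011.4283.

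\bibitem[Kr]{Kr} {\sc U Krengel}, {\it Entropy of conservative transformations}, Z. Wahrsch. Verw. Gebiete {\bf 7} (1967), 161--181.

\bibitem[LM]{LM} {\sc M Lyubich, J Milnor}, {\it The Fibonacci unimodal map}, J. Amer. Math. Soc. {\bf 6} (1993), 425--457.

\bibitem[MT]{MT} {\sc J Milnor, W Thurston}, {\it On iterated maps of the interval}, Lecture Notes in Math. {\bf 1342}, Springer, 1988, 465--563.

\bibitem[Na1]{Na1} {\sc H Nakada}, {\it Metrical theory for a class of continued fraction transformations and their natural extensions}, Tokyo J. Math. {\bf 4} (1981), 399--426.

\bibitem[Na2]{Na2} {\sc H Nakada}, {\it On the Lenstra constant associated to the Rosen continued fractions}, J. Eur. Math. Soc. {\bf 12} (2010), 55--70.

\bibitem[Na3]{Na3} {\sc H Nakada}, {\it An entropy problem of the $\alpha$-continued fraction maps}, Osaka J. Math. {\bf 59} (2022), 453--464.

\bibitem[NN]{NN} {\sc H Nakada, R Natsui}, {\it The non-monotonicity of the entropy of $\alpha$-continued fraction transformations}, Nonlinearity {\bf 21} (2008), 1207--1225.

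\bibitem[Pa]{Pa} {\sc G Panti}, {\it Attractors of dual continued fractions}, arXiv:2105.13237.

\bibitem[Th]{Th} {\sc M Thaler}, {\it Transformations on $[0,1]$ with infinite invariant measures}, Israel J. Math. {\bf 46} (1983), 67--96.

\bibitem[Ti]{Ti} {\sc G Tiozzo}, {\it The entropy of Nakada's $\alpha$-continued fractions: analytical results}, Ann. Sc. Norm. Super. Pisa Cl. Sci. {\bf 13} (2014); arXiv:0912.2379.

\end{thebibliography}
\end{document}
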